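\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{A short proof of the geometric ergodicity of the Shrinkage-Thresholding Metropolis adjusted Langevin algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Schreck, Fort, Le Corff and Moulines on the $V$-geometric ergodicity of the Shrinkage-Thresholding Metropolis adjusted Langevin algorithm. A counting argument replaces the analysis of the contours of the target: far from the origin, a set on which the target density has a fixed order of magnitude has many disjoint radial shifts, so its measure is small. The minorization condition comes from a single jump to the empty model. Both thresholding operators and all exponents $\beta\in(0,1)$ of the drift function $V\propto\pi^{-\beta}$ are covered. Boundedness of the target density, which is implicit in the original proof, is shown to be necessary.
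\end{abstract}

\section{Introduction}

In Bayesian variable selection, the posterior distribution of a regression vector charges every coordinate subspace of $\R^p$. A Markov chain that explores it must move between spaces of different dimensions, as in the reversible jump method of \cite{green}. The Shrinkage-Thresholding Metropolis adjusted Langevin algorithm (STMALA) of \cite{sflm} produces such moves by thresholding a Langevin proposal. The main theorem of \cite{sflm} states that, for a target $\pi$ with super-exponential tails satisfying a cone condition, the chain converges geometrically in the norm weighted by $\pi^{-\beta}$, for every $\beta\in(0,1)$.

Negative powers of $\pi$ were used as drift functions for the random walk Metropolis algorithm in \cite{rt} and \cite{jh}. The central observation of these works is that, in the tails, a proposal $y$ made from $x$ rarely has $\pi(y)$ comparable to $\pi(x)$. In \cite{jh} this is proved by estimating the volume of a radial neighbourhood of the contour $\{\pi=\pi(x)\}$. The method was extended to Langevin proposals with bounded drift in \cite{atchade}, and quantitative drift conditions of the same kind are given in \cite{sv,bj}.

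The proof in \cite{sflm} carries out this method in each model. It splits the accepted moves into four regions and imports the volume estimate from \cite{jh}. It then constructs a cone on which acceptance is certain, and checks irreducibility and smallness by compactness. We know of no other proof of the theorem. The decomposition theorem of \cite{qin} applies to general trans-dimensional chains, but it takes geometric convergence within each model as an assumption, and its conclusion is in $L^2(\pi)$.

In this paper, we keep the drift function and the central observation of \cite{rt,jh}, and reduce the proof to three short steps.
\begin{itemize}
\item A layer $\{c/L\le\pi\le cL\}$ has small measure when $c$ is small, because its distant part is disjoint from its own radial shifts. This takes the place of the contours, the volume estimate and the four regions, and it treats all the models at once.
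\item A move that does not decrease $\pi$ and has bounded length is accepted with probability bounded below. No region of certain acceptance is needed.
\item From any ball, the chain jumps to the origin with probability bounded below. Harris' theorem then applies directly, with no discussion of irreducibility, aperiodicity or compactness.
\end{itemize}
Harris' theorem is the only result that we quote, and the continuity of the target is never used.

Some of the ingredients are borrowed. The comparison of the proposal with Gaussian densities comes from \cite{atchade,sflm}; here it is extended to the coordinates that are set to zero. Counting disjoint images of a set is the device behind Poincar\'e's recurrence theorem. The use of an empty configuration as an atom is familiar from birth and death samplers, see \cite{gm}.

Section~\ref{sec:algo} recalls the algorithm and Section~\ref{sec:erg} states the theorem. Section~\ref{sec:example} illustrates the role of boundedness, and Section~\ref{sec:proofs} contains the proofs. Numbered references to \cite{sflm} follow its arXiv version.

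\section{The STMALA kernel}
\label{sec:algo}

For a model $m\in\M=\{0,1\}^p$, let $|m|=\sum_i m_i$ and
\[
S_m=\{x\in\R^p:\ x_i\neq0 \text{ if and only if } m_i=1\}.
\]
These sets partition $\R^p$. The reference measure is $\nu=(\delta_0+\mathrm{Leb})^{\otimes p}$. It is finite on bounded sets, $\nu(\{0\})=1$, and on $S_m$ it is the $|m|$-dimensional Lebesgue measure. The target is a probability measure whose density with respect to $\nu$ equals $\omega_m\pi_m$ on $S_m$, where $\omega_m$ is the weight of the model $m$. We write $\pi$ both for the measure and for this density.

Fix $\gamma,\sigma,D>0$. The thresholding operators $\Psi_1$ and $\Psi_2$ act on each coordinate through
\[
\psi_1(v)=v\,(1-\gamma/|v|)_+\;,\qquad \psi_2(v)=v\,(1-\gamma^2/v^2)_+\;,
\]
with $\psi_1(0)=\psi_2(0)=0$. Let $\Psi$ be either operator and $\psi$ the corresponding function. At the state $x$, STMALA proposes
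\begin{equation}\label{eq:proposal}
Z=\Psi\big(\mu(x)+\sigma\xi\big)\;,\qquad \mu(x)=x+\sigma^2h(x)/2\;,\qquad \xi\sim\mathcal N_p(0,I)\;.
\end{equation}
In \cite{sflm}, $h$ is the gradient of the smooth part of $-\log\pi_m$, truncated at norm $D$. Here $h$ may be any Borel map with $\|h\|\le D$.

\begin{lemma}\label{lem:q}
The proposal \eqref{eq:proposal} has a density $q(x,\cdot)$ with respect to $\nu$. There are constants $K<\infty$ and $k(r)>0$, $r>0$, such that for all $x,y\in\R^p$ and $r>0$,
\[
k(r)\,\un_{\{\|x-y\|\le r\}}\le q(x,y)\le K e^{-\|x-y\|}\;.
\]
\end{lemma}
\begin{proof}
See Section~\ref{sec:proof:q}, where $q$ is written down.
\end{proof}

A proposal $y$ is accepted with probability $1\wedge\{\pi(y)q(y,x)/(\pi(x)q(x,y))\}$. Setting
\[
a(x,y)=q(x,y)\wedge\frac{\pi(y)\,q(y,x)}{\pi(x)}\;,\qquad \bar a(x)=\int a(x,y)\,\nu(\rmd y)\;,
\]
the transition kernel is
\begin{equation}\label{eq:P}
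P(x,\rmd y)=a(x,y)\,\nu(\rmd y)+(1-\bar a(x))\,\delta_x(\rmd y)\;.
\end{equation}
Since $\pi(x)a(x,y)$ is symmetric, $\pi$ is invariant for $P$. The bounds of Lemma~\ref{lem:q} are symmetric in $(x,y)$, so they give
\begin{equation}\label{eq:a}
k(r)\,\un_{\{\|x-y\|\le r\}}\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)\le a(x,y)\le Ke^{-\|x-y\|}\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)\;.
\end{equation}
Nothing else about the algorithm will be used.

\section{$V$-Geometric ergodicity of STMALA}
\label{sec:erg}

Write $n(x)=x/\|x\|$ for $x\neq0$. The following are the assumptions of \cite{sflm}. They are expressed through $\pi$ rather than the $\pi_m$, which is equivalent because $\M$ is finite.

\begin{itemize}
\item[\bf A1] (i) $\pi>0$ on $\R^p$. (ii) The restriction of $\pi$ to each $S_m$ is continuous. (iii) $\pi(x)\to0$ as $\|x\|\to\infty$.
\item[\bf A2] For every $s>0$, $\displaystyle\lim_{r\to\infty}\ \sup_{\|x\|\ge r}\pi(x+s\,n(x))/\pi(x)=0$.
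\item[\bf A3] There are $b,R,\epsilon>0$ and $u\in(0,b)$ such that $\pi(y)\ge\pi(x-u\,n(x))$ whenever $m\in\M$, $x\in S_m$, $\|x\|\ge R$ and $y\in S_m\cap W_m(x)$, where
\[
W_m(x)=\{x-u\,n(x)-s\zeta:\ 0<s<b-u,\ \zeta\in S_m,\ \|\zeta\|=1,\ \|\zeta-n(x)\|\le\epsilon\}\;.
\]
\end{itemize}
For a signed measure $\eta$, set $\|\eta\|_V=\sup_{|f|\le V}|\eta(f)|$.

\begin{theorem}\label{th:main}
Assume A1--A3. Let $\Psi\in\{\Psi_1,\Psi_2\}$, $\beta\in(0,1)$ and $V\propto\pi^{-\beta}$. If $\pi$ is bounded, there are $C<\infty$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:main}
\|P^n(x,\cdot)-\pi\|_V\le C\,V(x)\,\lambda^n\qquad\text{for all } n\ge0,\ x\in\R^p\;.
\end{equation}
If $\pi$ is unbounded, no such constants exist.
\end{theorem}

The first assertion is \cite[Theorem 3.1]{sflm}. Boundedness is not listed in that statement, but it is imposed in its proof, where $V$ is normalized to take values in $[1,\infty)$. It follows from A1(iii) as soon as each $\pi_m$ extends continuously to the closure of $S_m$. By the second assertion, Theorem~\ref{th:main} covers every target satisfying A1--A3 for which \eqref{eq:main} is true.

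We use Harris' theorem in the following form \cite[Theorems 1.2 and 3.2]{hm}. (The weight in \cite{hm} is $1+V$, which lies between $V$ and $2V$.)

\begin{quote}\em
Let $P$ be a Markov kernel and $V$ a measurable function with values in $[1,\infty)$. Suppose that $PV\le\lambda_0V+b_0$ with $\lambda_0\in(0,1)$ and $0\le b_0<\infty$. Suppose also that, for some $\ell>2b_0/(1-\lambda_0)$, some $\varepsilon>0$ and some probability measure $\chi$, $P(x,\cdot)\ge\varepsilon\chi$ whenever $V(x)\le\ell$. Then $P$ has a unique invariant probability measure, and \eqref{eq:main} holds with this measure in place of $\pi$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\pi$ be bounded. Both sides of \eqref{eq:main} are homogeneous in $V$, so we may take $V=(\pi/\sup\pi)^{-\beta}\ge1$. Every set $\{V\le\ell\}$ is bounded by A1(iii), so Proposition~\ref{prop:small} gives the minorization with $\chi=\delta_0$. Proposition~\ref{prop:drift} gives the drift inequality. As $\pi$ is invariant, Harris' theorem yields \eqref{eq:main}. The unbounded case is treated in Section~\ref{sec:proof:converse}.
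\end{proof}

\section{An illustration}
\label{sec:example}

Take $p=1$, $\omega_0=\omega_1=1/2$, and
\[
\pi_1(x)\propto|x|^{\tau}e^{-x^2}\quad\text{on } S_1=\R\setminus\{0\}\;,\qquad \tau>-1\;.
\]
A1 is clear. A2 holds because the ratio there equals $(1+s/|x|)^\tau e^{-2s|x|-s^2}$. Since $\pi_1$ decreases in $|x|$ beyond $\sqrt{|\tau|}$, A3 holds with $u=\epsilon=1$, $b=2$ and $R=2+\sqrt{|\tau|}$. By Theorem~\ref{th:main}, \eqref{eq:main} holds if and only if $\tau\ge0$. In particular, A1--A3 alone do not imply \eqref{eq:main}.

For $\tau>0$, the function $V$ is unbounded near the origin. The proof of \cite[Lemma 6.5]{sflm} uses that $V$ is bounded on balls, so it does not reach this case. The proof below does, because it establishes the drift as $\pi(x)\to0$ rather than as $\|x\|\to\infty$.

\section{Conclusions}

The geometric ergodicity of STMALA rests on the two bounds of Lemma~\ref{lem:q}, on the atom at the origin, and on the fact that radial shifts preserve each model and do not decrease $\nu$. The proof therefore applies to any Metropolis--Hastings proposal whose density with respect to $\nu$ obeys these two bounds. Assumption A1(ii) is not needed, and A3 serves only to keep the acceptance probability away from zero. As in \cite{sflm}, the result is qualitative and concerns the sampler that updates all coordinates at once.

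\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:q}}
\label{sec:proof:q}

The function $\psi$ vanishes on $[-\gamma,\gamma]$. It maps $\{|v|>\gamma\}$ bijectively onto $\R\setminus\{0\}$, and on this set $1\le\psi'\le2$ and $|\psi(v)-v|\le\gamma$. Let $g$ be the $\mathcal N(0,\sigma^2)$ density. The image of $\mathcal N(c,\sigma^2)$ under $\psi$ then has the following density with respect to $\delta_0+\mathrm{Leb}$:
\[
f(c,0)=\int_{-\gamma}^{\gamma}g(v-c)\,\rmd v\;,\qquad f(c,z)=\frac{g(v-c)}{\psi'(v)}\quad\text{for } z=\psi(v)\neq0\;.
\]
By independence, $q(x,y)=\prod_{i=1}^pf(\mu_i(x),y_i)$, which is the density used in \cite{sflm}.

In both cases (by the mean value theorem when $z=0$), $f(c,z)=\theta\,g(v-c)$ for some $v$ with $|v-z|\le\gamma$ and some $\theta\in[1/2,1]\cup\{2\gamma\}$. Hence
\[
q(x,y)=\Theta\exp\Big(-\frac{\|y-x+w\|^2}{2\sigma^2}\Big)\;,\qquad \|w\|\le w_0=\gamma\sqrt p+\sigma^2D/2\;,
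\]
where $w$ and $\Theta$ depend on $(x,y)$, and $\Theta$ lies between two positive constants that do not. The lower bound follows from $\|y-x+w\|\le\|y-x\|+w_0$. The upper bound follows from $t^2/(2\sigma^2)\ge t-\sigma^2/2$, applied to $t=\|y-x+w\|\ge\|y-x\|-w_0$. \qed

\subsection{Proof of Theorem~\ref{th:main}: bounded targets}

In this section A1--A3 hold, $\pi$ is bounded and $V=(\pi/\sup\pi)^{-\beta}$.

\begin{proposition}\label{prop:small}
If $r>0$ and $\|x\|\le r$, then $P(x,\{0\})\ge a(x,0)\ge k(r)\,\pi(0)/\sup\pi>0$.
\end{proposition}
\begin{proof}
Use $\nu(\{0\})=1$ in \eqref{eq:P}, and take $y=0$ in \eqref{eq:a}.
\end{proof}

\begin{lemma}\label{lem:accept}
$a_\star=\inf_{x}\bar a(x)$ is positive.
\end{lemma}
\begin{proof}
For $\|x\|\le R$, use $\bar a(x)\ge a(x,0)$ and Proposition~\ref{prop:small}. Now let $x\in S_m$ with $\|x\|>R$, and apply A3 at the point $x'=x+u\,n(x)\in S_m$. Since $x'-u\,n(x')=x$, every $y\in S_m\cap W_m(x')$ satisfies $\pi(y)\ge\pi(x)$ and $\|y-x\|\le b$. By \eqref{eq:a},
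\[
\bar a(x)\ge k(b)\,\nu\big(S_m\cap W_m(x')\big)\;.
\]
Up to finitely many affine hyperplanes of the linear span of $S_m$, the set $S_m\cap W_m(x')$ is a spherical sector of that space, with apex $x$, axis $-n(x)$ and radius $b-u$. Its $|m|$-dimensional volume is positive and depends only on $|m|$, $b-u$ and $\epsilon$.
\end{proof}

Let $G_x(\rmd y)=e^{-\|x-y\|}\nu(\rmd y)$. Since $\|z\|\ge p^{-1}\sum_i|z_i|$ and $\nu$ is a product measure, the total mass of $G_x$ is at most $M=(1+2p)^p$. The next lemma is the key step.

\begin{lemma}\label{lem:layer}
For every $L>1$, $\displaystyle\lim_{c\downarrow0}\ \sup_{x\in\R^p}G_x\big(c/L\le\pi\le cL\big)=0$.
\end{lemma}
\begin{proof}
For $s\ge0$, let $T_sy=y+s\,n(y)$ on $\R^p\setminus\{0\}$. These maps are injective, satisfy $T_sT_{s'}=T_{s+s'}$, and send each $S_m$, $m\ne0$, into itself. For a Borel set $B\subset S_m$, polar coordinates $y=\rho\vartheta$ on $S_m$ give
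\begin{equation}\label{eq:shift}
G_x(T_sB)=\iint\un_B(\rho\vartheta)\,e^{-\|x-(\rho+s)\vartheta\|}(\rho+s)^{|m|-1}\,\rmd\rho\,\rmd\vartheta\ \ge\ e^{-s}\,G_x(B)\;.
\end{equation}
Summing over $m$, the inequality holds for every Borel set $B\subset\R^p\setminus\{0\}$.

Fix an integer $N\ge1$. By A2, there is $r>0$ such that $\pi(T_{1/N}y)<L^{-2}\pi(y)$ whenever $\|y\|\ge r$. For $c>0$, let
\[
B=\{y:\ \|y\|\ge r,\ c/L\le\pi(y)\le cL\}\;.
\]
If $y\in B$ and $j\ge1$, then $\pi(T_{j/N}y)<L^{-2j}cL\le c/L$, so $T_{j/N}y\notin B$. By injectivity, the sets $T_{j/N}B$, $0\le j<N$, are pairwise disjoint, and \eqref{eq:shift} gives $Ne^{-1}G_x(B)\le M$. Therefore
\[
\sup_xG_x\big(c/L\le\pi\le cL\big)\le\frac{eM}{N}+\nu\big(\{y:\ \|y\|<r,\ \pi(y)\le cL\}\big)\;.
\]
The radius $r$ does not depend on $c$. The last term thus tends to $0$ as $c\downarrow0$, because $\pi>0$ and balls have finite $\nu$-measure. It remains to let $N\to\infty$.
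\end{proof}

\begin{proposition}\label{prop:drift}
There is $b_0<\infty$ such that $PV\le(1-a_\star/2)V+b_0$.
\end{proposition}
\begin{proof}
Fix $x$ and write $t=t(y)=\pi(y)/\pi(x)$, so that $V(y)/V(x)=t^{-\beta}$. By \eqref{eq:P}, \eqref{eq:a} and Lemma~\ref{lem:accept},
\[
\frac{PV(x)}{V(x)}\le1-a_\star+J(x)\;,\qquad J(x)=K\int\big(t^{-\beta}\wedge t^{1-\beta}\big)\,G_x(\rmd y)\;.
\]
The integrand is at most $1$. For $L>1$ and $t\notin[1/L,L]$, it is at most $L^{-\kappa}$, where $\kappa=\beta\wedge(1-\beta)$. Hence $J\le KM$ and
\[
J(x)\le KML^{-\kappa}+K\,G_x\big(\pi(x)/L\le\pi\le\pi(x)L\big)\;.
\]
Choose $L$ so that the first term is at most $a_\star/4$. By Lemma~\ref{lem:layer}, there is $c_0>0$ such that the second is at most $a_\star/4$ whenever $\pi(x)<c_0$. For such $x$, $PV(x)\le(1-a_\star/2)V(x)$. For all other $x$, $J(x)V(x)\le KM(\sup\pi/c_0)^\beta$, and we take this constant as $b_0$.
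\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: unbounded targets}
\label{sec:proof:converse}

By \eqref{eq:a} and $\int\pi\,\rmd\nu=1$, we have $\bar a(x)\le K/\pi(x)$. A chain started at $x\neq0$ must leave $x$ in order to reach $0$, so $P^n(x,\{0\})\le nK/\pi(x)$. Testing against $f=V(0)\un_{\{0\}}$ gives
\[
\|P^n(x,\cdot)-\pi\|_V\ge V(0)\big(\pi(0)-nK/\pi(x)\big)\;.
\]
Fix $n$ and let $x$ run along a sequence on which $\pi(x)\to\infty$. The right-hand side tends to $V(0)\pi(0)>0$, whereas $V(x)\to0$. Thus \eqref{eq:main} fails. Since $n$ is arbitrary, it also fails with $1+V(x)$ in place of $V(x)$ on the right-hand side. \qed

\end{document}
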